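\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Query Complexity of Graph Partitioning at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sublinear graph algorithm sees its input through degree, neighbor and pair queries, and sometimes also through random edge queries. For partition problems such as Max-Cut and $k$-colorability, the power of these queries has been understood mainly for dense graphs and for graphs of bounded degree.

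We determine it at every density. In a graph with $n$ vertices and average degree $d\ge1$, estimating the maximum cut to within a factor $1\pm\epsilon$, for a small constant $\epsilon$, has query complexity
\[
\Theta\big(\min\{n/\sqrt d,\ (n/d)^2\}\big),
\]
with or without random edge queries. The upper bound holds for all problems defined by the sizes of a constant number of parts and the numbers of edges between them. The $O(n/\sqrt d)$ algorithm needs only degree and neighbor queries.

The lower bound holds for Max-$k$-Cut for every $k\ge2$. It also holds for testing $k$-colorability for every $k\ge6$, where the previous bounds were $\Omega(n/d)$ and $\tilde O(\min\{n,(n/d)^2\})$.
\end{abstract}

\section{Introduction}
An algorithm that cannot read its whole input depends on the queries it is allowed to make. For graphs there are two common choices. The \emph{standard model} offers degree, neighbor and pair queries. The \emph{extended model} also offers uniformly random edges. Following Eden and Rosenbaum \cite{ER}, T\v{e}tek \cite{Tetek} studied how the two relate, and showed that one exactly uniform edge can be sampled in the standard model in expected time $O(\frac{n}{\sqrt m}\log n)$. The logarithm was later removed \cite{ENT}.

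The purpose of such a simulation is to learn what the models can compute and at what price. This has been worked out for many counting problems \cite{ERS,ELRR}. Much less is known for partition problems, with which graph property testing began. In dense graphs, all of them can be approximated with a constant number of queries \cite{GGR}. In graphs of bounded degree, testing $3$-colorability and estimating the maximum cut take $\Omega(n)$ queries \cite{BOT}. For average degree $d$ in between, two methods are known. One samples $O(n)$ edges. The other reads the subgraph induced by about $n/d$ random vertices, at a cost of about $(n/d)^2$. For $d\le\sqrt n$, neither beats $n$. Ben-Eliezer, Kaufman, Krivelevich and Ron \cite{BKKR} used $k$-colorability as their case study for comparing query types, and their lower bound in the standard model is $\Omega(n/d)$.

In this paper we give a third method, which uses $O(n/\sqrt d)$ queries, and we prove that the better of this method and the induced subgraph method is optimal up to a constant factor. The lower bound holds in the extended model. So for these problems the two models have the same power at every density. For example, at $d=\sqrt n$ the known bounds were $n^{1/2}$ and $n$, and the answer is $n^{3/4}$.

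\section{Preliminaries}
The input is a simple graph $G=(V,E)$ with $V=[n]$, with $m$ edges and average degree $d=2m/n\ge1$. As in \cite{Tetek}, the algorithm knows $n$ and $m$. A degree query returns $\deg(v)$, a neighbor query returns the $i$-th neighbor of $v$, and a pair query tells whether $uv\in E$. Algorithms must be correct with probability at least $2/3$, and their error may be two-sided. We write $\pi(v)=\deg(v)/2m$.

\begin{definition}
The \emph{profile} of a partition $V=V_1\cup\dots\cup V_k$ is the vector with coordinates $|V_a|/n$ for $a\in[k]$ and $e(V_a,V_b)/2m$ for $a,b\in[k]$. Here $e(V_a,V_b)$ counts ordered adjacent pairs in $V_a\times V_b$. The set of all profiles is $\cP_k(G)$.
\end{definition}

We compare sets of vectors by the Hausdorff distance $d_H$ in the $\ell_\infty$ norm. To \emph{$\epsilon$-approximate} $\cP_k(G)$ is to output a set within distance $\epsilon$ of it.

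Let $\dist_k(G)$ be the smallest fraction of edges whose removal makes $G$ $k$-colorable. It is the minimum over all profiles of $\sum_a e(V_a,V_a)/2m$. The maximum $k$-cut has $(1-\dist_k(G))m\ge m/2$ edges, so estimating it multiplicatively is the same as estimating $\dist_k(G)$ additively. An \emph{$\epsilon$-tester} for $k$-colorability distinguishes $\dist_k(G)=0$ from $\dist_k(G)\ge\epsilon$.

We use two standard facts \cite{LT}. Let $x_1,\dots,x_s$ be independent samples from a distribution $\nu$, let $\hat\nu$ be their empirical distribution, and let $\xi_1,\dots,\xi_s$ be independent random signs. For a class $\cG$ of functions containing $0$, put $\Rad(\cG)=\E\sup_{g\in\cG}\frac1s\sum_i\xi_ig(x_i)$. Symmetrization gives
\begin{equation}\label{eq:sym}
\E\sup_{g\in\cG}\Big|\int g\,d\hat\nu-\int g\,d\nu\Big|\le4\Rad(\cG).
\end{equation}
The contraction principle says that replacing every $g$ by $|g|$ does not increase $\Rad$. Since $\max(g,g')=(g+g'+|g-g'|)/2$, it follows that
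\begin{equation}\label{eq:max}
\Rad\{\max(g_1,\dots,g_k):g_1,\dots,g_k\in\cG\}\le k\Rad(\cG).
\end{equation}

\section{Our results}
In Section~\ref{sec:walks}, we show that for constant $k$ and $\epsilon$ the set $\cP_k(G)$ of any graph can be $\epsilon$-approximated with $O(n/\sqrt d)$ degree and neighbor queries (Theorem~\ref{thm:walks}). This estimates Max-$k$-Cut and tests $k$-colorability. It also estimates minimum bisection and densest subgraph of a given size, with additive error $O(\epsilon m)$ and with the size constraints relaxed by $\epsilon n$. Section~\ref{sec:sub} does the same with $O((n/d)^2)$ pair queries (Theorem~\ref{thm:pairs}).

In Section~\ref{sec:lower}, we show that any algorithm in the extended model makes either $\Omega(n/\sqrt d)$ queries in total or $\Omega((n/d)^2)$ pair queries (Theorem~\ref{thm:lower}). Together, the theorems give the following for estimating Max-$k$-Cut with $k\ge2$, and for testing $k$-colorability with $k\ge6$. Both rows hold with and without random edges.

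\begin{center}
\begin{tabular}{l|c|c}
Queries & $1\le d\le n^{2/3}$ & $n^{2/3}\le d\le n$\\\hline
degree, neighbor & $\Theta(n/\sqrt d)$ & $\Theta(n/\sqrt d)$\\
degree, neighbor, pair & $\Theta(n/\sqrt d)$ & $\Theta((n/d)^2)$
\end{tabular}
\end{center}

Three limitations should be stated. For $k\in\{3,4,5\}$, our lower bound covers estimating $\dist_k$ but not testing. The constant in $O(n/\sqrt d)$ is exponential in $1/\epsilon^2$. Finally, we count only queries; our algorithms find the maximum $k$-cut of their sample by brute force, in time exponential in $n/d$.

\subsection{Techniques}
A sample of $O(n/d)$ vertices determines the approximate profiles. The expensive part is finding the edges inside it, which takes $n$ neighbor queries or $(n/d)^2$ pair queries. Our algorithm never finds these edges. Let $B$ be the random walk operator. It is close in operator norm to a polynomial in $B$ that has \emph{no linear term}. An entry of a higher power of $B$ can be estimated by starting walks at both vertices and counting collisions. With only $\sqrt d$ walks per vertex, an individual estimate is useless. However, we treat a vertex together with its walks as one sample point, and the estimates as a new kernel on such points. This kernel is close to $B$ in operator norm and has second moment $O(n/d)$. We show that these two properties suffice for subsampling.

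The algorithm needs about $n/d$ vertices sampled by degree. Calling an exact edge sampler for each would cost $(n/d)^{3/2}$, which is too much when $d<\sqrt n$. We use a cheaper approximate sampler and show that its error is harmless.

The lower bound hides about $n/d$ variables, each represented by about $d$ copies, and imposes about $n$ linear equations on them. To learn anything, the algorithm must recognize $\Omega(n/d)$ times that two copies belong to the same variable. Each recognition costs about $n/d$ pair queries, or else comes from a birthday collision.

\section{Related results}
The cost of sampling many edges was studied in \cite{EMR}. Our approximate sampler, which draws edges from a fixed random set of vertices, comes from \cite{ERS,EMR}.

Kaufman, Krivelevich and Ron \cite{KKR} showed that testing bipartiteness takes $\tilde\Theta(\min\{\sqrt n,n/d\})$ queries. For larger $k$, the bounds of \cite{BKKR} mainly concern one-sided error. There, neighbor queries alone gain little from high density when $k$ is large, in contrast with our two-sided bound. Peng and Yoshida \cite{PY} gave sublinear algorithms that distinguish nearly bipartite expanders from those with a small maximum cut.

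That induced subgraphs on about $n/d$ vertices preserve the maximum cut is due to Feige and Schechtman \cite{FS}, with extensions in \cite{BHHS,BDV}. Theorem~\ref{thm:pairs} is a variant of these results. What we need is a version for signed, unbounded kernels. Its proof combines the block-by-block argument of \cite{GGR} with symmetrization, which Rudelson and Vershynin \cite{RV} applied to the cut norm.

Counting collisions of random walks goes back to Goldreich and Ron \cite{GR}. Polynomials of the walk operator were used to estimate spectra in \cite{CKSV}, and collisions were used to estimate spectral embeddings in \cite{GKLMS}. Lower bounds from linear equations originate in \cite{BOT}, and the stopping sets of Section~\ref{sec:lower} are borrowed from coding theory \cite{DPTRU}.

\section{Subsampling a kernel}\label{sec:sub}
Let $(\Omega,\nu)$ be a finite probability space, with a function $\alpha:\Omega\to\mathbb R$ and a symmetric \emph{kernel} $\kappa:\Omega^2\to\mathbb R$. A \emph{fractional partition} is a tuple $f=(f_1,\dots,f_k)$ of nonnegative functions that sum to $1$. Its profile has coordinates
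\[
\E_x\,\alpha(x)f_a(x)\qquad\text{and}\qquad \E_{x,y}\,f_a(x)\kappa(x,y)f_b(y),
\]
where $x,y\sim\nu$ are independent. Let $\cP$ be the set of these profiles. Write $\|\alpha\|_2$ and $\|\kappa\|_2$ for the $L^2$ norms under $\nu$ and $\nu\times\nu$. Let $\|\kappa\|_\square$ be the maximum of $|\E\, g(x)\kappa(x,y)g'(y)|$ over $g,g':\Omega\to[0,1]$.

Draw $T\ge2$ blocks of $s$ independent points $x_{ti}\sim\nu$. The \emph{sample profile set} $\hat\cP$ consists of the vectors with coordinates
\[
\frac1{Ts}\sum_{t,i}\alpha(x_{ti})f_a(t,i)\qquad\text{and}\qquad
\frac{1}{T(T-1)s^2}\sum_{t\ne t'}\sum_{i,i'}f_a(t,i)\,\kappa(x_{ti},x_{t'i'})\,f_b(t',i'),
\]
where $f$ ranges over the fractional partitions of $[T]\times[s]$.

\begin{lemma}\label{lem:sub}
$\displaystyle \E\, d_H(\hat\cP,\cP)\le\frac{2\|\kappa\|_\square}{T}+\frac{4k(\|\alpha\|_2+2\|\kappa\|_2)}{\sqrt s}$.
\end{lemma}
\begin{proof}
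Given distributions $\nu_1,\dots,\nu_T$ and fractional partitions $f^1,\dots,f^T$ of $\Omega$, consider the vector with coordinates
\[
\frac1T\sum_t\int\alpha f^t_a\,d\nu_t\qquad\text{and}\qquad
\frac1{T(T-1)}\sum_{t\ne t'}\iint f^t_a(x)\kappa(x,y)f^{t'}_b(y)\,d\nu_t(x)\,d\nu_{t'}(y).
\]
Let $\cP^{(t)}$ be the set of these vectors when $\nu_1,\dots,\nu_t$ are the empirical distributions of the first $t$ blocks and the other distributions equal $\nu$. Then $\cP^{(T)}=\hat\cP$, since averaging $f$ over repeated points of a block changes nothing.

Taking all $f^t$ equal shows $\cP\subseteq\cP^{(0)}$. Conversely, replacing $f^1,\dots,f^T$ by their average only mixes in the terms $t=t'$, with total weight $1/T$. Hence $d_H(\cP,\cP^{(0)})\le2\|\kappa\|_\square/T$.

We now compare $\cP^{(t-1)}$ with $\cP^{(t)}$. Condition on the earlier blocks and let $\hat\nu$ be the empirical distribution of block $t$. Let $\mu$ be the average of the $\nu_{t'}$ with $t'\ne t$. Fix $f^{t'}$ for all $t'\neq t$, and put
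\[
h_b(x)=\frac1{T-1}\sum_{t'\ne t}\int\kappa(x,y)f^{t'}_b(y)\,d\nu_{t'}(y).
\]
The vector is an affine function of $f^t$, so it ranges over a compact convex set. The support function of this set in a direction $\theta$ is, up to a term independent of $\nu_t$,
\[
\frac1T\int\max_a\varphi_a\,d\nu_t,\qquad\text{where}\quad \varphi_a=\theta_a\alpha+\sum_b(\theta_{ab}+\theta_{ba})h_b .
\]
The Hausdorff distance between two compact convex sets is the largest difference of their support functions over $\|\theta\|_1\le1$. For such $\theta$, and for any choice of the $f^{t'}$, each $\varphi_a$ lies in
\[
\cF=\Big\{u\alpha+\int\kappa(\cdot,y)g(y)\,d\mu(y)\ :\ |u|\le1,\ \|g\|_\infty\le2\Big\}.
\]
Therefore
\[
d_H(\cP^{(t-1)},\cP^{(t)})\le\frac1T\sup_{\varphi_1,\dots,\varphi_k\in\cF}\Big|\int\max_a\varphi_a\,d(\hat\nu-\nu)\Big|.
\]
By \eqref{eq:sym} and \eqref{eq:max}, the right side has expectation at most $4k\Rad(\cF)/T$. Moreover,
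\[
\Rad(\cF)\le\E\Big|\frac1s\sum_i\xi_i\alpha(x_{ti})\Big|+2\int\E\Big|\frac1s\sum_i\xi_i\kappa(x_{ti},y)\Big|\,d\mu(y)
\le\frac{\|\alpha\|_2+2\int\|\kappa(\cdot,y)\|_2\,d\mu(y)}{\sqrt s}.
\]
Over the earlier blocks $\mu$ averages to $\nu$, so the last integral has expectation at most $\|\kappa\|_2$. Summing over $t$ proves the lemma.
\end{proof}

The graph itself corresponds to the uniform distribution on $V$, with $\alpha=1$ and $\kappa(u,v)=\frac nd\mathbf 1[uv\in E]$. Call the resulting set $\cP^*_k(G)$. It contains $\cP_k(G)$.

\begin{lemma}\label{lem:round}
$d_H(\cP_k(G),\cP_k^*(G))\le2k/\sqrt d$.
\end{lemma}
\begin{proof}
Given $f$, put each vertex $v$ in part $a$ with probability $f_a(v)$, independently. The expected profile is that of $f$. Moving $v$ changes an edge coordinate by at most $\deg(v)/m$. By the Efron--Stein inequality, this coordinate has variance at most $\frac12\sum_v\deg(v)^2/m^2\le n/m=2/d$. A size coordinate has variance at most $1/n$. The expected squared Euclidean error is thus at most $4k^2/d$.
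\end{proof}

\begin{theorem}\label{thm:pairs}
$\cP_k(G)$ can be $\epsilon$-approximated with $O(k^4\epsilon^{-6}(n/d)^2)$ pair queries.
\end{theorem}
\begin{proof}
If $d<16k^2/\epsilon^2$, query all pairs. Otherwise the error in Lemma~\ref{lem:round} is at most $\epsilon/2$. The kernel of the graph has $\|\kappa\|_\square\le1$ and $\|\kappa\|_2^2=n/d$. Take $T=\Theta(1/\epsilon)$ and $s=\Theta(k^2n/(\epsilon^2d))$, query all pairs in the sample, and output $\hat\cP$. The claim follows from Lemma~\ref{lem:sub} and Markov's inequality.
\end{proof}

\section{Partitioning with neighbor queries}\label{sec:walks}
Let $\eta\le1/2$ be a small constant multiple of $\epsilon$, and set
\[
L=\lceil\eta^{-2}\rceil,\qquad C=2^L,\qquad\rho=\lceil\sqrt d\,\rceil,\qquad U=\{v:\deg(v)\ge\eta d\}.
\]
Let $c_1,\dots,c_L$ be given by $1-(1-z^2)^L=\sum_{i=1}^Lc_iz^{2i}$, so that $\sum_i|c_i|\le C$. We assume that $\rho\ge9C^2/\eta^2$ and $2k/\sqrt d\le\eta$; sparser graphs will simply be read in full.

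A \emph{point} $x$ is a vertex $u$ together with $\rho$ independent simple random walks of length $2L$ from $u$. A walk from an isolated vertex stays where it is. For a walk $W=(W_0,\dots,W_{2L})$, let $I_t(W)$ indicate that $W_0,\dots,W_t\in U$. A point defines two functions on the non-isolated vertices:
\[
a_x=\frac1\rho\sum_WI_1(W)\frac{\mathbf 1_{W_1}}{\pi(W_1)},\qquad
b_x=\frac1\rho\sum_W\sum_{i=1}^Lc_iI_{2i}(W)\frac{\mathbf 1_{W_{2i}}}{\pi(W_{2i})}.
\]
With inner products in $L^2(\pi)$, define
\[
\kappa_0(x,y)=\tfrac12\big(\langle a_x,b_y\rangle+\langle b_x,a_y\rangle\big).
\]
This is a signed, weighted count of the collisions between the walks of $x$ and those of $y$. It can be computed from the walks and the degrees of their vertices. It vanishes unless both starting vertices lie in $U$.

Let $\nu(u)=\frac12(\frac1n+\pi(u))$. For points $x,y$ starting at $u,v$, put
\[
\alpha(x)=\frac{1}{n\nu(u)},\qquad\kappa(x,y)=\frac{\pi(u)}{\nu(u)}\cdot\frac{\pi(v)}{\nu(v)}\cdot\kappa_0(x,y).
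\]

\begin{algorithm}[H]
Draw a multiset $R$ of $\lceil100n/(\eta^2d)\rceil$ uniform vertices and query their degrees. Fail if all are isolated.\\
Let $\pi'$ be the following distribution: pick an element of $R$ with probability proportional to its degree, and return a random neighbor of it.\\
Set $T=\lceil1/\eta\rceil$ and $s=\lceil k^2C^2n/(\eta^3d)\rceil$.\\
Draw $Ts$ vertices, each uniformly with probability $1/2$ and from $\pi'$ otherwise.\\
Turn each of them into a point by running $\rho$ walks of length $2L$.\\
Return the sample profile set $\hat\cP$ of these points for $\alpha$ and $\kappa$.
\caption{\texttt{Approximate\_profiles}($k,\epsilon$)}\label{alg:main}
\end{algorithm}

\medskip
We first analyze $\kappa_0$ when starting vertices are drawn from $\pi$. Let $\Omega_\pi$ be this probability space of points. Let $J:L^2(\pi)\to L^2(\Omega_\pi)$ be the isometry that evaluates a function at the starting vertex. We identify $\kappa_0$ with the operator $F\mapsto\E_y\,\kappa_0(\cdot,y)F(y)$ on $L^2(\Omega_\pi)$. Let $B$ be the walk operator restricted to $U$:
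\[
Bh(u)=\frac{\mathbf 1_U(u)}{\deg(u)}\sum_{v\in U:\,uv\in E}h(v).
\]
It is self-adjoint on $L^2(\pi)$, it has norm at most $1$, and
\begin{equation}\label{eq:trace}
\tr B^2=\sum_{u,v\in U:\,uv\in E}\frac1{\deg(u)\deg(v)}\le\frac n{\eta d}.
\end{equation}

\begin{lemma}\label{lem:kernel}
On $\Omega_\pi$, we have $\|\kappa_0-JBJ^*\|_{\rm op}\le2\eta$ and $\E\,\kappa_0(x,y)^2\le4C^2n/(\eta d)$.
\end{lemma}
\begin{proof}
Let $Q=I-(I-B^2)^L=\sum_ic_iB^{2i}$. For $|z|\le1$,
\[
|z|(1-z^2)^L\le|z|e^{-Lz^2}\le\eta\qquad\text{and}\qquad0\le1-(1-z^2)^L\le\min\{1,C|z|\}.
\]
Hence $\|BQ-B\|_{\rm op}\le\eta$, $\|Q\|_{\rm op}\le1$ and $\tr Q^2\le C^2\tr B^2$.

Define $X,Y:L^2(\pi)\to L^2(\Omega_\pi)$ by $Xh(x)=\langle a_x,h\rangle$ and $Yh(x)=\langle b_x,h\rangle$. Then $\kappa_0=\frac12(XY^*+YX^*)$. Given the starting vertex $u$, the values $Xh$ and $Yh$ are averages of $\rho$ independent terms, with means $Bh(u)$ and $Qh(u)$. Each $W_t$ has distribution $\pi$, so a single term has $L^2$ norm at most $\|h\|$ and $C\|h\|$, respectively. It follows that
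\[
\|X-JB\|_{\rm op}\le\frac1{\sqrt\rho},\quad\|Y-JQ\|_{\rm op}\le\frac C{\sqrt\rho},\quad
X^*X\preceq B^2+\frac1\rho I,\quad Y^*Y\preceq Q^2+\frac{C^2}\rho I.
\]
The first two bounds give $\|XY^*-JBQJ^*\|_{\rm op}\le3C/\sqrt\rho\le\eta$. Since $BQ$ is self-adjoint and $\eta$-close to $B$, the first claim follows. The last two bounds give
\[
\E\langle a_x,b_y\rangle^2=\tr(X^*X\,Y^*Y)\le\tr(B^2Q^2)+\frac{C^2\tr B^2}{\rho}+\frac{\tr Q^2}{\rho}+\frac{C^2n}{\rho^2}.
\]
By \eqref{eq:trace} and $\rho^2\ge d$, each of the four terms is at most $C^2n/(\eta d)$. Symmetrizing does not increase the $L^2$ norm.
\end{proof}

We next account for drawing from $\pi'$ in place of $\pi$. The starting vertices in Algorithm~\ref{alg:main} have distribution $w\nu$, where
\[
w(u)=\frac{1/n+\pi'(u)}{1/n+\pi(u)}.
\]

\begin{lemma}\label{lem:seed}
There is an event $\mathcal E$, depending on $R$ and of probability at least $0.99$, such that:
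\begin{enumerate}
\item On $\mathcal E$, we have $\|w-1\|_{L^2(\pi)}\le2\eta$ and $\frac1n\sum_u|w(u)-1|\le2\eta$.
\item For all $u,v\in U$, we have $\E[\mathbf 1_{\mathcal E}\,w(u)w(v)]\le15$.
\end{enumerate}
\end{lemma}
\begin{proof}
For non-isolated $v$, let $\deg_R(v)$ be the number of elements of $R$ adjacent to $v$, and put $w_0(v)=n\deg_R(v)/(|R|\deg(v))$. Then $\pi'=w_0\pi/Z$, where $Z=\sum_v\pi(v)w_0(v)$. As $\deg_R(v)$ is binomial, $w_0(v)$ has mean $1$ and variance at most $n/(|R|\deg(v))$. Thus
\[
\E\|w_0-1\|_{L^2(\pi)}^2\le\frac n{d|R|}\le\frac{\eta^2}{100}.
\]
Let $\mathcal E$ be the event $\|w_0-1\|_{L^2(\pi)}\le\eta$. On $\mathcal E$ we have $Z\ge1/2$ and
\[
\sum_u|\pi'(u)-\pi(u)|\le\|\pi'/\pi-1\|_{L^2(\pi)}=\|w_0-Z\|_{L^2(\pi)}/Z\le2\eta.
\]
The first claim follows from $|w-1|=|\pi'-\pi|/(1/n+\pi)$.

On $\mathcal E$ we also have $w\le1+2w_0$. For $v\in U$ we have $\E\, w_0(v)^2\le2$. The second claim follows from Cauchy--Schwarz, since $(1+2\sqrt2)^2<15$.
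\end{proof}

These lemmas give the main upper bound.

\begin{theorem}\label{thm:walks}
For constant $k$ and $\epsilon$, the set $\cP_k(G)$ can be $\epsilon$-approximated with $O(n/\sqrt d)$ degree and neighbor queries.
\end{theorem}
\begin{proof}
If $d$ is too small for the assumptions of this section, then it is bounded by a constant and we read the graph with $O(n)$ queries. Otherwise we run Algorithm~\ref{alg:main}. It makes $O(|R|+Ts\rho L)=k^22^{O(1/\epsilon^2)}n/\sqrt d$ queries.

Fix $R$ in $\mathcal E$. The points are then independent samples from the space in which the starting vertex has distribution $w\nu$. Let $\cP$ be the profile set of this space for $\alpha$ and $\kappa$.

\paragraph{The set $\cP$ is close to $\cP_k(G)$.}
Let $f$ be a fractional partition of the points. Let $\bar f(u)$ be the average of $f$ over the walks from $u$. Then $\bar f$ is a fractional partition of $V$, and every fractional partition of $V$ arises in this way.

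A size coordinate of $f$ equals $\frac1n\sum_uw(u)\bar f_a(u)$. By Lemma~\ref{lem:seed}, this is within $2\eta$ of the size coordinate of $\bar f$.

An edge coordinate of $f$ equals $\langle wf_a,\kappa_0(wf_b)\rangle$, computed in $L^2(\Omega_\pi)$. We change it in three steps.
\begin{itemize}
\item Deleting both factors $w$ changes it by at most $12\eta$, because $\|\kappa_0\|_{\rm op}\le2$ and $\|w-1\|_{L^2(\pi)}\le2\eta\le1$.
\item Replacing $\kappa_0$ by $JBJ^*$ changes it by at most $2\eta$, and gives $\langle\bar f_a,B\bar f_b\rangle$.
\item The value $\langle\bar f_a,B\bar f_b\rangle$ is the edge coordinate of $\bar f$ without the edges that touch $V\setminus U$. Since $\pi(V\setminus U)\le\eta$, restoring them changes it by at most $2\eta$.
\end{itemize}
With Lemma~\ref{lem:round}, we get $d_H(\cP,\cP_k(G))\le17\eta$. The same formula for the edge coordinates gives $\|\kappa\|_\square\le2(1+2\eta)^2\le8$.

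\paragraph{The sample is close to $\cP$.}
We have $\alpha\le2$ and $\pi/\nu\le2$. Writing $u,v$ for the starting vertices of $x,y$, it follows that
\[
\|\kappa\|_2^2\le4\,\E_{x,y\sim\Omega_\pi}\big[w(u)w(v)\kappa_0(x,y)^2\big].
\]
Only $u,v\in U$ contribute. Lemmas~\ref{lem:kernel} and~\ref{lem:seed} therefore give $\E_R[\mathbf 1_{\mathcal E}\|\kappa\|_2^2]\le240C^2n/(\eta d)$. By Lemma~\ref{lem:sub} and the choice of $T$ and $s$, we get $\E[\mathbf 1_{\mathcal E}\,d_H(\hat\cP,\cP)]=O(\eta)$, with an absolute constant. Markov's inequality completes the proof.
\end{proof}

\section{Lower bound}\label{sec:lower}
Fix integers $k\ge2$ and $r\ge6$, and put $\ell=k^r$. Let $N\ge1$, let $b\ge16$ be at least a large constant depending on $k$ and $r$, and put $M=Nb$.

We call the elements $c\in[M]$ \emph{equations}. A pair $(c,j)$ with $j\in[r]$ is a \emph{token} in \emph{layer} $j$. For each layer, choose independently a uniformly random map $\lambda_j:[M]\to[N]$ that takes every value exactly $b$ times. The \emph{label} of $(c,j)$ is $\lambda_j(c)$. Each token also has a \emph{shift} $g(c,j)\in\Z_k$. We use two kinds of distributions for the shifts, both independent of the labels:
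\begin{itemize}
\item In $\mathcal D$, all shifts are independent and uniform.
\item In $\mathcal D_\sigma$, for $\sigma\in\Z_k$, they are uniform subject to $\sum_jg(c,j)=\sigma$ for every $c$.
\end{itemize}

The graph has \emph{value vertices} $(c,j,a,p)$, with $a\in\Z_k$ and $p\in[\ell]$. The \emph{cloud} $(j,i,y)$ consists of those with $\lambda_j(c)=i$ and $a+g(c,j)=y$. It has $\ell b$ vertices. The $k$ clouds with the same $(j,i)$ form a \emph{variable}, and we join them into a complete $k$-partite graph.

The graph also has \emph{check vertices} $(c,z)$, for $z\in\Z_k^r$ with $\sum_jz_j=0$. For each $j$, we join $(c,z)$ to the whole cloud $(j,\lambda_j(c),z_j+g(c,j))$.

There are $\Theta(Nb)$ vertices. All degrees are $\Theta(b)$ and do not depend on the random choices.

For each token $(c,j)$, choose an independent random ordering of the $b$ equations $c'$ with $\lambda_j(c')=\lambda_j(c)$. The adjacency lists follow these orderings. A neighbor index of $(c,z)$ specifies a layer $j$, a position in the ordering of $(c,j)$, and $p$. A neighbor index of $(c,j,a,p)$ specifies a position in the ordering of $(c,j)$, and then one of the neighbors belonging to the equation at that position.

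\subsection{The gap}
For $y\in\Z_k^r$, let $h(y)$ be the smallest number of times that an element of $\Z_k$ appears in $y$. Let $\bar h$ be the average of $h$, and let $h_\sigma$ be its average over the $y$ with $\sum_jy_j=\sigma$.

\begin{lemma}\label{lem:choice}
For every $k\ge2$ there are $r\ge6$ and $\sigma$ with $h_\sigma<\bar h$. For $k\ge6$ we can also have $h_\sigma=0$.
\end{lemma}
\begin{proof}
For $k\ge6$, take $r=k$. Then $h$ is the indicator of the permutations of $\Z_k$, and these all have the same sum. Take any other $\sigma$.

For $k=2$, take $r=6$. Then $h_0=60/32$ and $\bar h=66/32$.

For $k\in\{3,4,5\}$, take $r=2k$ and $\omega=e^{2\pi i/k}$. It suffices to show that $\sum_yh(y)\omega^{\sum_jy_j}\ne0$, as then $h_\sigma$ is not constant in $\sigma$. Here $h$ is the sum of two indicators: that every element appears, and that every element appears exactly twice. The second contributes $(2k)!/2^k$. By inclusion--exclusion, the first contributes $\sum_{S\subseteq\Z_k}(-1)^{k-|S|}(\sum_{a\in S}\omega^a)^{2k}$. For odd $k$ this is $0$, because complementary sets cancel. For $k=4$ it is $-4+64-4=56$.
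\end{proof}

From now on, $r$ and $\sigma$ are as in Lemma~\ref{lem:choice}. Put $\Delta=\bar h-h_\sigma$ and $\beta=\ell bMk^{r-1}/m$. Both are positive constants depending only on $k$.

\begin{lemma}\label{lem:gap}
Under $\mathcal D_\sigma$, we always have $\dist_k\le\beta h_\sigma$. Under $\mathcal D$, we have $\dist_k\ge\beta(h_\sigma+\Delta/2)$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
The vertices of a cloud are non-adjacent and have the same neighbors. So some optimal coloring is constant on every cloud. If two clouds of a variable then share a color, there are $(\ell b)^2$ monochromatic edges between them. This exceeds the number $k^{r-1}\ell b^2$ of edges from that variable to check vertices. Hence this optimal coloring gives the clouds of every variable distinct colors.

Fix such a coloring of the clouds. A check vertex whose clouds have colors $y\in\Z_k^r$ costs $\ell b\,h(y)$ monochromatic edges at best. Let $H_c\in[0,r]$ be the average of $h(y)$ over the check vertices of equation $c$. The fraction of monochromatic edges is $\beta\cdot\frac1M\sum_cH_c$.

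Under $\mathcal D_\sigma$, give cloud $(j,i,y)$ the color $y$. Then $H_c=h_\sigma$ for every $c$.

Under $\mathcal D$, fix the labels and a coloring of the clouds. The $H_c$ are independent with mean $\bar h$. By Hoeffding's inequality, their average is below $\bar h-\Delta/2$ with probability at most $\exp(-\Delta^2Nb/(2r^2))$. There are $(k!)^{rN}$ colorings, so a union bound suffices for large $b$.
\end{proof}

\subsection{Indistinguishability}
We give the algorithm two stronger queries.
\begin{itemize}
\item \textsc{Compare}$(j,c,c')$ tells whether $\lambda_j(c)=\lambda_j(c')$. If so, it also returns $g(c,j)-g(c',j)$.
\item \textsc{List}$(j,c,t)$ returns the $t$-th equation $c'$ in the ordering of $(c,j)$, and $g(c,j)-g(c',j)$.
\end{itemize}
A pair query is answered by one \textsc{Compare}, and a neighbor query by one \textsc{List}. Degrees are known, so a random edge also costs one \textsc{List}.

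Fix a deterministic algorithm that makes $q\le\gamma N\sqrt b$ queries, of which at most $\gamma N^2$ are \textsc{Compare} queries. Here $\gamma\le1/16$ is a small constant depending on $r$. An equation and its tokens are \emph{touched} once the equation appears in a query or an answer. At most $2q\le N\sqrt b/8$ equations are touched.

We maintain a partition of the touched tokens of each layer into \emph{components}. Tokens in a component have the same label, and the algorithm knows the differences of their shifts. A component is \emph{disclosed} if its label has been announced, and \emph{hidden} otherwise. The rules are as follows.
\begin{enumerate}
\item When an equation $c'$ is first touched, each of its tokens forms a new hidden component, which is \emph{born at} $c'$. The exception is when $c'$ is the answer to \textsc{List}$(j,c,t)$. Then $(c',j)$ joins the component of $(c,j)$, and only the other $r-1$ components are born.
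\item A \emph{link} is a query that shows two previously separate components to have the same label. This happens by a positive \textsc{Compare}, or by a \textsc{List} that returns an already touched equation.
\item A hidden component is \emph{triggered} if it takes part in a link, if its size exceeds $\sqrt b$, or if it has taken part in more than $N/4$ negative \textsc{Compare} answers. We then disclose it. We also disclose, one by one, the other components born at the same equation, and call that equation \emph{active}. The first $r-2$ of these other disclosures are its \emph{fresh labels}.
\item Disclosed components with the same layer and label are merged at once, and the differences of their shifts are announced.
\end{enumerate}
A query triggers at most two components. They lie in the same layer, so they were born at different equations. The \emph{transcript} consists of all answers and announcements. Until Lemma~\ref{lem:same}, all probabilities refer to $\mathcal D$.

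\begin{lemma}\label{lem:spread}
Let $K$ be a hidden component that is not triggered. Condition on the transcript so far and on the labels of all other touched tokens. Let $L_i$ be the number of these other tokens in the layer of $K$ that have label $i$. Then $K$ has label $i$ with probability at most $\frac6N\cdot\frac{b-L_i}{b}$.
\end{lemma}
\begin{proof}
Write $(x)_t=x(x-1)\cdots(x-t+1)$. Consider any labeling that is consistent with the transcript. If $t$ entries of an ordering have been revealed, they have probability $1/(b)_t$, whatever the labeling is. The revealed differences of shifts are uniform, whatever the labeling is. So the labelings consistent with the transcript are equally likely.

Counting the extensions to the untouched tokens, we find that $K$ has label $i$ with probability proportional to
\[
p_i=(b-L_i)_{|K|}/(b)_{|K|}\le(b-L_i)/b,
\]
except that negative answers rule out at most $N/4$ labels. Since $\sum_iL_i\le N\sqrt b/8$, at most $N/4$ labels have $L_i>\sqrt b/2$. At least $N/2$ labels remain. For each of them, $|K|\le\sqrt b$ gives
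\[
p_i\ge1-\frac{|K|L_i}{b-|K|+1}\ge1-\frac{b/2}{3b/4}=\frac13.
\]
The normalizing sum is therefore at least $N/6$.
\end{proof}

\begin{lemma}\label{lem:active}
The expected number of active equations is at most $24\gamma N$.
\end{lemma}
\begin{proof}
Two distinct disclosed components of a layer have different labels, so every link involves a hidden component. By Lemma~\ref{lem:spread}, a \textsc{Compare} is a link with probability at most $6/N$.

Consider a \textsc{List} query at a new position of the ordering of $(c,j)$, of which $t$ entries are known. Fix a touched token $(c',j)$ in another component. The answer is $c'$ with probability $P[\lambda_j(c)=\lambda_j(c')]/(b-t)$. If the component of $(c,j)$ is hidden, then $t\le\sqrt b$, and this is at most $8/M$. If it is disclosed with label $i$, apply Lemma~\ref{lem:spread} to the component of $(c',j)$, which we may assume to be hidden. Since $L_i\ge t$, the probability is at most $6/M$. So a \textsc{List} is a link with probability at most $16q/M$.

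The expected number of links is thus at most $6\gamma N+16q^2/M\le7\gamma N$, and each activates at most two equations. At most $2q/\sqrt b\le2\gamma N$ components are triggered by their size. At most $2\gamma N^2/(N/4)=8\gamma N$ are triggered by negative answers.
\end{proof}

A \emph{stopping set} is a nonempty set $S$ of touched equations such that no component contains exactly one token of $S$.

\begin{lemma}\label{lem:stop}
For small enough $\gamma$, the final components admit a stopping set with probability at most $1/10$.
\end{lemma}
\begin{proof}
Suppose that $S$ is a stopping set with $s$ active and $s'$ inactive equations. At most $r(s+s')/2$ components contain its tokens. Each inactive equation accounts for at least $r-1$ hidden components born at it. As $r-1>r/2$, we must have $s\ge1$.

List the $(r-2)s$ fresh labels of the active equations of $S$ in order of disclosure. Call one a \emph{repeat} if it equals an earlier one from the same layer. The non-repeats belong to distinct disclosed components that contain tokens of $S$. So the number of repeats is at least
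\[
(r-2)s-\Big(\frac{r(s+s')}2-(r-1)s'\Big)\ge\Big(\frac r2-2\Big)s\ge s.
\]
This is where we use $r\ge6$.

By Lemma~\ref{lem:active}, with probability at least $19/20$ at most $A=480\gamma N$ equations become active. Number them in order of activation. Fix $s$ of these numbers, and fix $s$ positions among their fresh labels. By Lemma~\ref{lem:spread}, each position is a repeat with probability at most $6s/N$, conditioned on everything before it. A union bound gives
\[
\sum_{s\ge1}\Big(\frac{eA}s\Big)^s\binom{rs}{s}\Big(\frac{6s}N\Big)^s\le\sum_{s\ge1}\Big(\frac{6e^2rA}N\Big)^s\le\frac1{20}
\]
for small enough $\gamma$.
\end{proof}

\begin{lemma}\label{lem:same}
A transcript without a stopping set has the same probability under $\mathcal D$ and $\mathcal D_\sigma$.
\end{lemma}
\begin{proof}
A fixed transcript is the intersection of an event about the labels and orderings with an event about the shifts. The first has the same probability under both distributions. The second specifies the shifts of the touched tokens up to adding a constant on each component.

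Choose a uniform $x_K\in\Z_k$ for every component $K$, independently, and add it to all shifts in $K$. This does not affect the second event. It suffices to show that it makes the touched shifts of $\mathcal D_\sigma$ uniform.

As there is no stopping set, we can order the touched equations so that each has a token whose component contains no token of a later equation. The sums $\sum_jx_{K(c,j)}$, where $K(c,j)$ is the component of $(c,j)$, then form a triangular system with unit diagonal. So they are independent and uniform over the touched $c$. Given the $x_K$, the new shifts of each equation are independent and uniform subject to having sum $\sigma+\sum_jx_{K(c,j)}$. Hence the new shifts are uniform.
\end{proof}

We can now conclude.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there are $\epsilon,\delta>0$ such that the following holds for all large $n$ and all $1\le d\le n$. Consider an algorithm in the extended model that estimates $\dist_k$ to within $\epsilon$ on $n$-vertex graphs of average degree $\Theta(d)$. In the worst case, it makes more than $\delta n/\sqrt d$ queries in total, or more than $\delta(n/d)^2$ pair queries. For $k\ge6$, the same is true of every $\epsilon$-tester for $k$-colorability.
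\end{theorem}
\begin{proof}
Choose $b=\Theta(d)$ and $N=\Theta(n/d)$ so that the construction has between $n/2$ and $n$ vertices, and add isolated vertices to reach $n$. The average degree is $\Theta(d)$, and $m$ does not depend on the random choices. For small $\delta$, an algorithm that violates the theorem makes at most $\gamma N\sqrt b$ queries, of which at most $\gamma N^2$ are pair queries.

Fix its random bits. By Lemmas~\ref{lem:stop} and~\ref{lem:same}, its transcripts under $\mathcal D$ and $\mathcal D_\sigma$ are at total variation distance at most $1/10$. The same holds after averaging over the random bits.

Now take $\epsilon=\beta\Delta/5$. By Lemma~\ref{lem:gap}, an estimate of $\dist_k$ to within $\epsilon$ distinguishes the two distributions with advantage at least $1/3-1/100$, a contradiction. For $k\ge6$ we have $h_\sigma=0$. So the graphs from $\mathcal D_\sigma$ are $k$-colorable, and a tester has the same advantage.
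\end{proof}

\end{document}
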